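\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ren}{\mathrm{RenQSym}}
\newcommand{\cRen}{\mathrm{RenQSym}^{\wedge}}
\newcommand{\LW}{\mathrm{LWQSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
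\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\name}[1]{{\bf #1}}

\begin{document}

\title[Renormalized quasisymmetric functions and realizations]{Renormalized quasisymmetric functions and power series realizations of quasi-shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a ring containing $\QQ$, Guo, Yu and Zhang renormalized the divergent monomial quasisymmetric functions of weak compositions and obtained a power series realization of the quasi-shuffle algebra of $\bfk[x]$. We prove their theorem over every commutative ring, with integer-valued polynomials in place of the renormalization parameter, and we find exactly the rings over which it holds without this change. We then determine which quasi-shuffle algebras have a power series realization. The answer consists of two conditions on $p$-th powers, and whenever a realization exists there is one by renormalized quasisymmetric functions in a single sequence of variables. The criterion covers all countably generated augmented algebras over fields and over Dedekind domains of characteristic zero, and all countable monoid algebras over any ring. An example shows that it fails over Dedekind domains of positive characteristic.
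\end{abstract}

\subjclass[2020]{05E05, 16T05, 13F20, 13A35, 17B38}

\keywords{quasisymmetric function, renormalization, weak composition, quasi-shuffle, integer-valued polynomial, Frobenius map, Rota-Baxter algebra}

\maketitle

\tableofcontents

\section{Introduction}

We extend the renormalization of quasisymmetric functions to an arbitrary base ring, and use it to decide which quasi-shuffle algebras can be realized by power series. In the range that we treat, an algebra with any such realization has one by renormalized quasisymmetric functions.

\subsection{Weak compositions and power series realizations}

A \name{weak composition} is a vector $\alpha=(\alpha_1,\dots,\alpha_k)$ of nonnegative integers. The sum
\begin{equation}\label{eq:naive}
\sum_{0<i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}
\end{equation}
is a power series in $X=\{x_1,x_2,\dots\}$ if $\alpha$ is \name{left weak}, that is, empty or with $\alpha_k>0$. These series span an algebra $\LW$, studied in~\cite{YGZ}. For all other $\alpha$ the sum diverges.

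Let $\bfk$ be a ring containing $\QQ$. Guo, Yu and Zhang~\cite{GYZ} combined a heat kernel regularization with the Birkhoff factorization of Connes and Kreimer~\cite{CK} to give every sum~\eqref{eq:naive} a value in $\bfk[[X]][t]$. Their main result \cite[Theorems~5.1, 5.7 and~5.11]{GYZ} says that these values obey the quasi-shuffle relation and form a basis of $\LW[t]$. Thus the quasi-shuffle algebra $\QS(\bfk[x])$ is an algebra of power series. They also point to the interest of realizing other quasi-shuffle algebras in this way. We are led to the following questions.
\begin{enumerate}[(a)]
\item What becomes of their theorem when $\bfk$ does not contain $\QQ$?
\item For which exponents other than nonnegative integers does it hold? More generally, for which algebras $A$ does $\QS(A)$ have a power series realization, and when can the series be chosen quasisymmetric?
\end{enumerate}

Two lines of earlier work bear on these questions. Guo, Thibon and Yu~\cite{GTY}, and Gao, Guo and Peng~\cite{GGP} for several sequences of variables, avoid the divergence by using series with exponents in a semigroup. These are not ordinary power series. On the other hand, polynomial generators of $\QS(A)$ give a realization for a trivial reason. Such generators exist over $\QQ$~\cite{Ho}. Over $\ZZ$ they exist for the quasisymmetric functions, by Hazewinkel's proof of the Ditters conjecture~\cite{Ha} (see also~\cite{BR}), and for free abelian semigroups, by Guo and Xie~\cite{GX}. Kuhn~\cite{Ku} showed that the Frobenius map governs quasi-shuffle algebras of connected graded algebras of finite type over a perfect field. These results do not settle the second question: the algebras of interest need not be graded, and a quasi-shuffle algebra can be realizable by power series without being realizable by polynomials (Example~\ref{ex:nonpoly}).

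\subsection{The approach by cut-offs and curves}

We replace the heat kernel by the cut-off $i_k\le N$. Truncated sums go back to Rota~\cite{Ro}, and cut-offs were used for multiple zeta values in~\cite{MP}. Each coefficient of the truncated sum is an integer-valued polynomial in $N$ for large $N$, and we take these polynomials as the coefficients of a renormalized function $M_\alpha$. Write $\Int$ for the ring of integer-valued polynomials. Our results are the following.
\begin{enumerate}[(a)]
\item Over every ring $\bfk$, the $M_\alpha$ obey the quasi-shuffle relation and form a basis of $\Int\ot_\ZZ\LW$ (Theorem~\ref{thm:ren}). For $\bfk\supseteq\QQ$ and $N=-t-\frac12$ they are the functions of~\cite{GYZ}.
\item A linearly independent renormalization inside $\bfk[[X]][t]$ exists if and only if some countable subset of $\bigcap_{n\ge1}n\bfk$ has zero annihilator. For Noetherian $\bfk$ this means $\bfk\supseteq\QQ$ (Theorem~\ref{thm:range}).
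\item Let $A$ be a countably generated augmented algebra over a field or a Dedekind domain of characteristic zero. Then $\QS(A)$ has a power series realization if and only if $A$ is a projective module, its geometric fibers of positive characteristic are reduced, and a uniform bound holds on extracting $p$-th roots in these fibers. In that case $\QS(A)$ is isomorphic to an algebra of series $\sum_\alpha c_\alpha M_\alpha$, compatibly with the coproducts. The same holds over every ring for algebras that come from a countable ring with free additive group. This is our main result (Theorem~\ref{thm:main}).
\item For a finitely generated algebra, the conditions on the fibers say that they are reduced and connected (Corollary~\ref{co:fg}). For a monoid of exponents they are conditions on divisibility, satisfied for example by $\ZZ^m$ over every ring (Corollary~\ref{co:monoid}).
\end{enumerate}
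The criterion does not extend to all algebras over all rings: it fails over $\overline{\FF}_p[s]$ (Proposition~\ref{pp:counter}). We do not know a criterion in that generality.

To prove the main result, we show that a realization is produced by a single curve, that is, a character with values in $\bfk[[x]]$, provided that it separates the words of length one. We construct such a curve by proving that the module of indecomposables of the relevant quasi-shuffle algebra is projective.

\subsection{Outline of the paper}

Section~\ref{sec:ren} defines the renormalized functions over any ring and settles the role of $\QQ$. Section~\ref{sec:real} states the main theorem, proves that its conditions are necessary, and reduces their sufficiency to the existence of a curve. That curve is constructed in Section~\ref{sec:curves}. Section~\ref{sec:cons} treats monoids and finitely generated algebras, marks the limits of the criterion, and gives the consequence for free Rota-Baxter algebras.

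\smallskip

\noindent
{\bf Convention.} Rings and algebras are commutative, and unitary unless we say otherwise. The base ring $\bfk$ is nonzero. For a $\bfk$-module $V$ and a $\bfk$-algebra $R$ we put $V_R=V\ot_\bfk R$. A \name{geometric point} of $\bfk$ is a homomorphism from $\bfk$ to an algebraically closed field $K$. The ring $R[[Y]]$ consists of all formal linear combinations of monomials in the set of variables $Y$. Finite sets are countable, and $\NN$ contains $0$.

\section{Renormalization over an arbitrary ring}\label{sec:ren}

After recalling quasi-shuffle algebras, we define the renormalized functions and find their structure. We then classify the renormalizations with values in $\bfk[[X]][t]$.

\subsection{Quasi-shuffle algebras and truncated sums}

Let $A$ be a $\bfk$-algebra, possibly without unit. We write pure tensors in $\QS(A)=\bigoplus_{k\ge0}A^{\ot k}$ as words $[a_1,\dots,a_k]$, and concatenation as juxtaposition. The \name{quasi-shuffle product} has the empty word as its unit and satisfies
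$$[a]u*[b]v=[a](u*[b]v)+[b]([a]u*v)+[ab](u*v).$$
With the deconcatenation coproduct and its counit $\vep$, this makes $\QS(A)$ a commutative Hopf algebra~\cite{NR,Ho}. Words of length one are primitive. A \name{character} is an algebra homomorphism from $\QS(A)$ to a commutative algebra. Characters with a given target form a group under the convolution $\star$. We identify a weak composition $\alpha$ with the word $[x^{\alpha_1},\dots,x^{\alpha_k}]$ in $\QS(\bfk[x])$.

For unitary $A$, let $a^{(i)}\in A^{\ot n}$ have $a$ in position $i$ and $1$ elsewhere, and put
$$T_n[a_1,\dots,a_k]=\sum_{0<i_1<\cdots<i_k\le n}a_1^{(i_1)}\cdots a_k^{(i_k)}\in A^{\ot n}.$$

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item The maps $T_n$, $n\ge0$, are characters and are jointly injective.
\item If a prime $p$ is zero in $\bfk$, then $[a]^{*p}=[a^p]$ for all $a\in A$.
\item For a character $f:\QS(A)\to C$, the linear map
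$$\tilde f:\QS(A)\to\QS(C),\qquad w\mapsto\sum_{w=w_1\cdots w_k}[f(w_1),\dots,f(w_k)],$$
is an algebra homomorphism. The sum is over factorizations into nonempty words.
\end{enumerate}
\end{lemma}

\begin{proof}
The recursion for $*$ shows that $T_1$ is a character, and $T_n=T_1^{(1)}\star\cdots\star T_1^{(n)}$. The map $T_n$ is the identity on words of length $n$ and kills longer words. Applying it to the shortest nonzero component of an element gives (a). Both sides of (b) have image $\sum_i(a^p)^{(i)}$ under $T_n$. Finally $T_n\circ\tilde f=f^{(1)}\star\cdots\star f^{(n)}$ is a character for every $n$, so (c) follows from (a).
\end{proof}

\subsection{Renormalized quasisymmetric functions}

The ring $\Int\subseteq\QQ[N]$ of integer-valued polynomials has the $\ZZ$-basis $\binom Nj$, $j\ge0$. Put $\Int_\bfk=\Int\ot_\ZZ\bfk$. For any $n_0$ the $\binom{N-n_0}j$ also form a basis. Hence an element of $\Int_\bfk$ that vanishes at all integers $n\ge n_0$ is zero. It follows that the algebra homomorphisms
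$$\ev_n:\Int_\bfk[[X]]\to\bfk[[x_1,\dots,x_n]],\qquad N\mapsto n,\quad x_i\mapsto0\ \text{ for }i>n,$$
are jointly injective.

\begin{defn}
Write a weak composition as $\alpha=(\alpha_1,\dots,\alpha_k,0^j)$ with $(\alpha_1,\dots,\alpha_k)$ left weak. Its \name{renormalized monomial quasisymmetric function} is
$$M_\alpha=\sum_{0=i_0<i_1<\cdots<i_k}\binom{N-i_k}{j}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}\in\Int_\bfk[[X]].$$
Let $\Ren$ be the $\bfk$-span of the $M_\alpha$. Let $\cRen$ be the module of possibly infinite sums $\sum_\alpha c_\alpha M_\alpha$, $c_\alpha\in\bfk$, in which the length of $\alpha$ is bounded.
\end{defn}

A monomial in the sum for $M_\alpha$ determines $i_k$, so it occurs finitely often. The sums in $\cRen$ are well defined because $M_\alpha$ is homogeneous in $X$ of degree $\sum\alpha_i$. For left weak $\alpha$ we recover~\eqref{eq:naive}, while $M_{(0^j)}=\binom Nj$.

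\begin{theorem}\label{thm:ren}
Let $\bfk$ be any ring.
\begin{enumerate}[(a)]
\item The map $\alpha\mapsto M_\alpha$ is an algebra isomorphism $\QS(\bfk[x])\to\Ren$. The coefficients $c_\alpha$ of an element of $\cRen$ are unique.
\item Multiplication is an algebra isomorphism $\Int\ot_\ZZ\LW\to\Ren$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) There are $\binom{n-i_k}j$ ways to choose $j$ indices in the interval $(i_k,n]$. Hence
\begin{equation}\label{eq:ev}
\ev_n(M_\alpha)=T_n(\alpha)\quad\text{for all }n.
\end{equation}
By Lemma~\ref{lem:T}(a) and the joint injectivity of the $\ev_n$, the map is multiplicative. If $n$ is the least length of an $\alpha$ with $c_\alpha\ne0$, then $\ev_n$ sends $\sum c_\alpha M_\alpha$ to the nonzero series $\sum_{\alpha\in\NN^n}c_\alpha x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.

(b) For left weak $\beta$, the product $(0^j)*\beta$ is $(\beta,0^j)$ plus weak compositions ending in fewer than $j$ zeros. So the elements $\binom NjM_\beta$ arise from the basis $M_{(\beta,0^j)}$ by a unitriangular change.
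\end{proof}

\subsection{Uniqueness and the role of the rational numbers}

Call a family $M'_\alpha\in\bfk[[X]][t]$, indexed by all weak compositions, an \name{extension} if it obeys the quasi-shuffle relation and equals~\eqref{eq:naive} for left weak $\alpha$. The first part of the next theorem is an analog of the classification of renormalized multiple zeta values in~\cite{EMSZ}.

\begin{theorem}\label{thm:range}
\begin{enumerate}[(a)]
\item The extensions are the images of $(M_\alpha)$ under the $\LW$-algebra homomorphisms induced by ring homomorphisms $\Int\to\bfk[[X]][t]$. If $\bfk\supseteq\QQ$, the functions of~\cite{GYZ} are obtained from $N\mapsto-t-\frac12$.
\item A linearly independent extension exists if and only if the ideal $D=\bigcap_{n\ge1}n\bfk$ has a countable subset with zero annihilator.
\item If $\bfk$ is Noetherian, this happens if and only if $\bfk\supseteq\QQ$.
\end{enumerate}
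\end{theorem}

\begin{proof}
(a) The first assertion follows from Theorem~\ref{thm:ren}. The functions of~\cite{GYZ} form an extension with $M'_{(0)}=-t-\frac12$, which gives the second.

(b) Let $q=p^r$ be a prime power and let $\sigma$ be the shift operator on functions $\NN\to\ZZ$. Since $(\sigma-1)^q\equiv\sigma^q-1\pmod p$, the operator $(\sigma-1)^{qr}$ kills every $q$-periodic function modulo $q$. So the indicator function $e_a$ of a residue class $a$ modulo $q$ has a finite Newton expansion modulo $q$. Thus $e_a$ is an idempotent of $\Int/q\Int$, and $N=\sum_{a=0}^{q-1}ae_a$ in that ring.

An idempotent of a power series ring is constant. Hence, for any extension, the nonconstant coefficients of $M'_{(0)}$ lie in $q\bfk$ for all $q$, and so in $D$. They are countable in number. If $c\in\bfk$ kills all of them, then $cM'_{(0)}$ is a scalar multiple of $M'_\emptyset=1$. Linear independence then forces $c=0$.

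Conversely, let $d_1,d_2,\dots$ list a subset of $D$ with zero annihilator, each element infinitely often. Then $\bfk$ has no $\ZZ$-torsion, since $nc=0$ implies $cD=0$, and $D$ is a $\QQ$-vector space. Put $h=\sum_jd_jx_j^j$. For $m\ge1$ the coefficients of $th(th-1)\cdots(th-m+1)$ lie in $D$. So $N\mapsto th$ defines a homomorphism $\Int\to\bfk[[X]][t]$.

Suppose that $\sum_{j\le m}g_j\binom{th}j=0$ with $g_j\in\LW$ and $g_m\ne0$. The coefficient of $t^m$ gives $g_mh^m=0$. Let $\mu$ be a monomial with coefficient $c\neq0$ in $g_m$. If $j_1<\cdots<j_m$ exceed the degree of $g_m$ and all indices in $\mu$, then the coefficient of $\mu x_{j_1}^{j_1}\cdots x_{j_m}^{j_m}$ in $g_mh^m$ is $m!\,c\,d_{j_1}\cdots d_{j_m}$. We can choose $j_1,\dots,j_m$ in turn so that this is nonzero, a contradiction. By Theorem~\ref{thm:ren}(b) the extension is linearly independent.

(c) Suppose that $D$ has zero annihilator. As above, $D=pD$ for every prime $p$. Since $D$ is finitely generated, $(1-pa)D=0$ for some $a\in\bfk$, so $p$ is invertible. Conversely, if $\bfk\supseteq\QQ$ then $1\in D$.
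\end{proof}

Thus the coefficients in $\Int$ cannot be traded for a variable $t$ over $\ZZ$, $\ZZ_p$ or $\FF_p$, although they can over $\ZZ+s\QQ[s]$.

\section{Power series realizations of quasi-shuffle algebras}\label{sec:real}

From now on $A$ is a $\bfk$-algebra with an augmentation $\eta:A\to\bfk$, and $B=\ker\eta$. We state the main theorem and carry out the first two steps of its proof.

\subsection{The criterion}

Let $[1^j]$ be the word made of $j$ copies of the unit of $A$. These words correspond to the divergent sums $\sum_{i_1<\cdots<i_j}1$. We allow their renormalized values, and nothing else, as new coefficients.

\begin{defn}\label{de:real}
A \name{power series realization} of $\QS(A)$ is an algebra homomorphism $\rho:\QS(A)\to\Int_\bfk[[Y]]$, for some set of variables $Y$, such that $\rho[1^j]=\binom Nj$ for all $j$ and the induced map $\QS(A_R)\to\Int_R[[Y]]$ is injective for every $\bfk$-algebra $R$.
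\end{defn}

Over a field the last condition just says that $\rho$ is injective. Theorem~\ref{thm:ren} gives a realization for $A=\bfk[x]$. When $\bfk\supseteq\QQ$ we have $\Int_\bfk=\bfk[t]$, as in~\cite{GYZ}.

\begin{defn}
The \name{Frobenius conditions} on $A$ are the following.
\begin{enumerate}[(F1)]
\item The algebra $A_K$ is reduced for every geometric point $K$ of positive characteristic.
\item For every finitely generated direct summand $V$ of the module $B$ there is an integer $d\ge1$ with this property: if $K$ is a geometric point of characteristic $p>0$ and $q>d$ is a power of $p$, then no nonzero element of $V_K$ is a $q$-th power in $A_K$.
\end{enumerate}
\end{defn}

Over a field of characteristic $p$, they say that $A$ is geometrically reduced and that the linear spans of $\{b^{p^r}\mid b\in B\}$, $r\ge0$, have zero intersection.

\begin{theorem}\label{thm:main}
Assume one of the following.
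\begin{enumerate}[(I)]
\item The ring $\bfk$ is a field or a Dedekind domain of characteristic zero, and $A$ is a countably generated $\bfk$-algebra.
\item The ring $\bfk$ is arbitrary, and $A=A_0\ot_\ZZ\bfk$ for a countable augmented ring $A_0$ whose additive group is free.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(a)]
\item The algebra $\QS(A)$ has a power series realization.
\item It has a power series realization $w\mapsto\sum_\alpha c_\alpha(w)M_\alpha$ with values in $\cRen$ that respects the deconcatenation coproducts, in the sense that $c_\emptyset=\vep$ and $c_{(\alpha,\beta)}=c_\alpha\star c_\beta$.
\item The module $A$ is projective and the Frobenius conditions hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). The rest takes four steps.

\smallskip\noindent
{\bf Step 1.} Proposition~\ref{pp:nec} shows that (a) implies (c).

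\smallskip\noindent
{\bf Step 2.} In case (I), (c) implies that $\QS(B)$ has a separating curve (Definition~\ref{de:curve}). This is Proposition~\ref{pp:curve}. Here $B$ is a countable direct sum of ideals, as is every countably generated projective module over such a ring. So it is an ascending union of finitely generated direct summands.

\smallskip\noindent
{\bf Step 3.} By Proposition~\ref{pp:phi}, such a curve gives (b). This settles case (I).

\smallskip\noindent
{\bf Step 4.} In case (II), let $\bfk_0\subseteq\QQ$ be obtained from $\ZZ$ by inverting the primes that are invertible in $\bfk$. The geometric points of $\bfk_0$ and of $\bfk$ have the same positive characteristics. Let $B_0$ be the augmentation ideal of $A_0$. Condition (F2) need only be tested on summands spanned by finite subsets of a basis of $B_0$. For $K$ of characteristic $p$, the Frobenius map of $B_0\ot K$ is the semilinear extension of that of $B_0/pB_0$. So what (F1) and (F2) require at $K$ depends only on $p$. Hence (c) passes from $A$ to $A_0\ot\bfk_0$. Case (I) gives (b) over $\bfk_0$, and we extend scalars to $\bfk$.
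\end{proof}

We will twice use the following consequence of Nakayama's lemma.
\begin{enumerate}
\item[($*$)] If a family of linear forms on a finitely generated projective module $V$ is jointly injective on $V_K$ for every geometric point $K$, then it generates the dual module $V^*$.
\end{enumerate}

\subsection{Necessity of the Frobenius conditions}

For a realization $\rho$ and $b\in B$, let $\lambda(b)$ be the series $\rho[b]$ with its constant term in $Y$ removed. After any extension of scalars $\lambda$ is injective. Indeed, $\lambda(b)=0$ means that $[b]$ has the same image as a linear combination of the words $[1^j]$, and this forces $b=0$. In characteristic $p$, Lemma~\ref{lem:T}(b) gives
\begin{equation}\label{eq:frob}
\lambda(b^p)=\lambda(b)^p.
\end{equation}

\begin{prop}\label{pp:nec}
In Theorem~\ref{thm:main}, (a) implies (c).
\end{prop}

\begin{proof}
In case (II), $A$ is free. In case (I), $A$ is a countably generated submodule of a product of copies of $\bfk$. A submodule of finite rank projects injectively to finitely many coordinates, so it is finitely generated. Thus $A$ is the union of a sequence of finitely generated saturated submodules. Their successive quotients are finitely generated and torsion free, hence projective. So $A$ is projective.

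Let $K$ be a geometric point of characteristic $p$. The ring $\Int_K$ embeds in $K^\NN$, so it is reduced, and so is $\Int_K[[Y]]$. Now (F1) follows from~\eqref{eq:frob}.

Let $V$ be a finitely generated direct summand of $B$. The coefficients of the terms $\binom Njy^\mu$ in $\lambda$ are linear forms on $V$, and by ($*$) they generate $V^*$. Finitely many suffice, say those with $y^\mu$ of degree at most $d$. Then $\lambda(v)$ has a term of degree at most $d$ for every $K$ and every nonzero $v\in V_K$. If $v=c^q$ for a power $q$ of $p$, then $c\in B_K$, and all terms of $\lambda(v)=\lambda(c)^q$ have degree at least $q$. Hence $q\le d$.
\end{proof}

\subsection{From curves to renormalized quasisymmetric functions}

We borrow the word ``curve'' from the theory of formal groups.

\begin{defn}\label{de:curve}
A \name{curve} on $\QS(B)$ is a character $\gamma:\QS(B)\to\bfk[[x]]$ with constant term $\vep$. It is \name{separating} if $b\mapsto\gamma[b]$ induces an injection $B_K\to K[[x]]$ for every geometric point $K$.
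\end{defn}

Let $\chi:\QS(A)\to\bfk[[x]]$ be any character. For a nonempty word $w$ write $\chi(w)=\sum_{n\ge0}\chi_n(w)x^n$, and let each $\chi_n$ vanish on the empty word. Define
\begin{equation}\label{eq:phi}
\Phi_\chi(w)=\sum_\alpha(\chi_{\alpha_1}\star\cdots\star\chi_{\alpha_k})(w)\,M_\alpha ,
\end{equation}
where $\alpha=(\alpha_1,\dots,\alpha_k)$ runs over all weak compositions. This is the analog for weak compositions of the universal morphism of Aguiar, Bergeron and Sottile~\cite{ABS}. Only $\alpha$ of length at most that of $w$ contribute, so $\Phi_\chi(w)\in\cRen$. By~\eqref{eq:ev},
$$\ev_n\circ\Phi_\chi=\chi|_{x=x_1}\star\cdots\star\chi|_{x=x_n}.$$
Hence $\Phi_\chi$ is an algebra homomorphism. By its form it respects the coproducts.

\begin{prop}\label{pp:phi}
Suppose that $B$ is an ascending union of finitely generated projective direct summands and that $\QS(B)$ has a separating curve $\gamma$. Then statement (b) of Theorem~\ref{thm:main} holds.
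\end{prop}

\begin{proof}
Consider the characters $g=\eta\circ T_1$ and $f=T_1\star g^{-1}$ of $\QS(A)$, with values in $A$. Since $\eta\circ f=\vep$, the character $f$ maps nonempty words into $B$. So Lemma~\ref{lem:T}(c) gives an algebra homomorphism $\tilde f:\QS(A)\to\QS(B)$. We have $f[a]=a-\eta(a)$. Also $f[1^j]=0$ for $j\ge1$, because $T_1$ and $g$ agree on these words. Put $\chi=(\gamma\circ\tilde f)\star g$. Then
$$\chi[a]=\eta(a)+\gamma[a-\eta(a)],\qquad\chi[1^j]=0\quad\text{for }j\ge2.$$
In particular $\chi[1]=1$, and so $\Phi_\chi[1^j]=M_{(0^j)}=\binom Nj$.

Let $R$ be a $\bfk$-algebra and let $h\in\QS(A_R)$ be nonzero, with longest nonzero component $h_k$. Choose a finitely generated projective summand $V$ of $B$ such that $h_k\in(W^{\ot k})_R$, where $W=\bfk\oplus V$. As $\gamma$ is separating, ($*$) shows that the forms $a\mapsto\chi_n[a]$, $n\ge0$, generate $W^*$. Their $k$-fold tensor products therefore generate the dual of $W^{\ot k}$, and one of them, say $\chi_{\alpha_1}\ot\cdots\ot\chi_{\alpha_k}$, is nonzero on $h_k$. Its value is the coefficient of $M_\alpha$ in $\Phi_\chi(h)$. By Theorem~\ref{thm:ren}(a) over $R$, we get $\Phi_\chi(h)\ne0$.
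\end{proof}

\begin{exam}
Let $A=\bfk[z,z^{-1}]$ and $\eta(z)=1$. The substitution $z=1+x$ embeds $A$ in $\bfk[[x]]$ over every ring. Let $\chi$ be $T_1$ followed by this substitution. The last paragraph of the proof applies to $\chi$ and gives the realization
$$[z^{a_1},\dots,z^{a_k}]\longmapsto\sum_{\alpha\in\NN^k}\binom{a_1}{\alpha_1}\cdots\binom{a_k}{\alpha_k}M_\alpha,\qquad a_1,\dots,a_k\in\ZZ.$$
This renormalizes $\sum_{i_1<\cdots<i_k}z_{i_1}^{a_1}\cdots z_{i_k}^{a_k}$, expanded at $z_i=1$, for all integer exponents. In general $A$ does not embed in any power series ring, and the curve must be found in another way.
\end{exam}

\section{Construction of a separating curve}\label{sec:curves}

In this section $\bfk$ and $A$ are as in case (I) of Theorem~\ref{thm:main} and satisfy (c). Put $H=\QS(B)$. Let $I$ be the span of the nonempty words and $Q=I/I^2$ the module of indecomposables. We study the geometric fibers of $H$, prove that $Q$ is projective, and then integrate linear forms on $Q$ to curves.

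\subsection{The geometric fibers}

\begin{lemma}\label{lem:der}
In a commutative Hopf algebra over any ring, a primitive element that lies in the square of the augmentation ideal is killed by every derivation.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivation into a module and $S$ the antipode. The map $\xi(h)=\sum S(h_{(1)})\,\partial(h_{(2)})$ satisfies $\xi(hh')=\vep(h)\xi(h')+\vep(h')\xi(h)$. So it kills the square of the augmentation ideal. On primitive elements it equals $\partial$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $K$ be a geometric point of $\bfk$.
\begin{enumerate}[(a)]
\item The natural map $\Sym(Q_K)\to\bigoplus_nI_K^n/I_K^{n+1}$ is an isomorphism.
\item Let $H_K=P/J$, where $P$ is a polynomial $K$-algebra whose variables map into $I_K$, and let $\fm$ be the ideal generated by the variables. Then $J\cap\fm^2=\fm J$.
\item Let $V$ and $d$ be as in (F2), and let $v\in V_K$ be nonzero. Then $[v]=[c]^{*q}$ for some $c\in B_K$ with $[c]\notin I_K^2$. Here $q\le d$, and $q$ is $1$ or a power of the characteristic of $K$.
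\end{enumerate}
\end{lemma}

\begin{proof}
A commutative Hopf algebra over $K$ is the directed union of its finitely generated Hopf subalgebras. These are smooth if they are reduced, and always in characteristic zero~\cite[Chapters~3 and~11]{Wa}. In positive characteristic, $H_K$ embeds in $\prod_nA_K^{\ot n}$ by Lemma~\ref{lem:T}(a), so it is reduced by (F1). In either case $H_K$ is a directed union of smooth Hopf subalgebras $H'$.

(a) This holds for each $H'$ and passes to the union.

(b) Let $u\in J\cap\fm^2$. The variables occurring in $u$ map into some $H'$. Add finitely many new variables to them, mapping to elements of $I_K$ that generate $H'$, to get a presentation $H'=P'/J'$ with ideal of variables $\fm'$. Since $H'$ is smooth, its conormal sequence is split exact, so $J'\cap\fm'^2=\fm'J'$. Thus $u\in\fm'J'$. Lifting the new variables to $\fm$ gives a map $P'\to P$ that fixes $u$ and sends $\fm'J'$ into $\fm J$.

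(c) Suppose that $c\in B_K$ and $[c]\in I_K^2$. Then $[c]$ lies in the square of the augmentation ideal of some $H'$, and its differential in $H'$ vanishes by Lemma~\ref{lem:der}. In characteristic zero this makes $[c]$ algebraic over $K$. Since $[c]^{*n}$ has longest component $n!\,c^{\ot n}$, we get $c=0$. So we can take $c=v$ and $q=1$.

In characteristic $p$, an element of a smooth $K$-algebra with zero differential is a $p$-th power. Applying $T_1$, we see that $[c]\in I_K^2$ forces $c$ to be a $p$-th power in $A_K$. By (F2) there is a largest power $q\le d$ of $p$ with $v=c^q$ for some $c\in B_K$. Then $[c]\notin I_K^2$, and $[v]=[c]^{*q}$ by Lemma~\ref{lem:T}(b).
\end{proof}

\subsection{The module of indecomposables}

Let $L$ be the fraction field of $\bfk$.

\begin{lemma}\label{lem:flat}
The module $Q$ is flat. If $R$ is a $\bfk$-algebra such that $Q_R$ is projective, then there is an algebra homomorphism
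$$\theta:H_R\to\prod_{n\ge0}\Sym^n(Q_R)$$
that sends each $h\in I_R$ to its class in $Q_R$ plus terms of degree at least two.
\end{lemma}

\begin{proof}
Write $H=P/J$ with $P$ a polynomial $\bfk$-algebra whose variables map into $I$, and let $\fm$ be their ideal. Then $Q$ is the cokernel of a map $J/\fm J\to\fm/\fm^2$ with free target. Let $K$ be a geometric point. Since $H$ is flat, $J_K$ is the kernel of $P_K\to H_K$. So this map is injective after tensoring with $K$, by Lemma~\ref{lem:fiber}(b). The same then holds for the inclusion of its image in $\fm/\fm^2$. Hence $\mathrm{Tor}_1^\bfk(Q,K)=0$ for all $K$. Thus $Q$ is torsion free, that is, flat.

The surjection $\Sym(Q)\to\bigoplus_nI^n/I^{n+1}$ has torsion kernel, by Lemma~\ref{lem:fiber}(a) for the algebraic closure of $L$. Its source is flat, so it is an isomorphism. In particular all $H/I^n$ are flat, and the isomorphism persists over $R$. A linear section $Q_R\to I_R$ gives a map $\Sym(Q_R)\to H_R$ that is bijective on associated graded algebras, and hence on completions. The inverse of the completed map yields $\theta$.
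\end{proof}

\begin{prop}\label{pp:proj}
The module $Q$ is projective.
\end{prop}

\begin{proof}
We may assume that $\bfk$ is a Dedekind domain of characteristic zero. By Lemma~\ref{lem:flat} we have $Q\subseteq Q_L$, and by Lemma~\ref{lem:fiber}(c) the map $b\mapsto[b]$ embeds $B_L$ in $Q_L$. Let $Q_m$ be the intersection of $Q$ with the $L$-span of the classes of nonempty words of length at most $m$. These are saturated submodules with union $Q$, and $Q_1=Q\cap B_L$.

\smallskip\noindent
{\bf The module $Q_1$ is projective.} Let $V$ and $d$ be as in (F2). We claim that
\begin{equation}\label{eq:denom}
d!\,(Q\cap V_L)\subseteq V.
\end{equation}
This can be checked at each maximal ideal $\fp$. Let $\pi$ be a uniformizer of $\bfk_\fp$. Suppose that $v\in V_\fp\setminus\pi V_\fp$ and $\pi^{-j}v\in Q_\fp$ with $j\ge1$. We must show that $d!$ is zero in $R=\bfk/\fp^j$.

The flat module $Q_R$ over the Artinian local ring $R$ is free, say with basis $y_i$. So Lemma~\ref{lem:flat} expands $[v]$ as a power series $\theta[v]$ in the $y_i$. The primitive element $[v]$ lies in $I_R^2$, since its class in $Q_R$ is zero. By Lemma~\ref{lem:der}, all partial derivatives of $\theta[v]$ vanish. Over an algebraic closure $K$ of $\bfk/\fp$, Lemma~\ref{lem:fiber}(c) gives $\theta[v]=(\theta[c])^q$, where $q\le d$ and $\theta[c]$ has a nonzero linear term and no constant term. So the coefficient of some $y_i^q$ in $\theta[v]$ is a unit of $R$. Differentiating with respect to $y_i$ gives $q=0$ in $R$. As $q$ divides $d!$, this proves~\eqref{eq:denom}.

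Since $d!\ne0$ in $\bfk$, the module $Q\cap V_L$ is finitely generated. Letting $V$ run through a sequence of summands exhausting $B$, we write $Q_1$ as the union of a sequence of finitely generated saturated submodules. Their successive quotients are projective, so $Q_1$ is projective.

\smallskip\noindent
{\bf The modules $Q_m/Q_{m-1}$ are projective.} The reduced coproduct induces a map $I\to Q\ot Q$ that sends products to symmetric tensors. Its antisymmetrization therefore descends to a map $\delta:Q\to Q\ot Q$. Put $\delta_1=\id$ and $\delta_m=(\delta_{m-1}\ot\id)\circ\delta:Q\to Q^{\ot m}$. By induction, $\delta_m$ kills words of length less than $m$, and
$$\delta_m[b_1,\dots,b_m]=\delta_{m-1}[b_1,\dots,b_{m-1}]\ot b_m-\delta_{m-1}[b_2,\dots,b_m]\ot b_1.$$
So on words of length $m$ it is the endomorphism of $B_L^{\ot m}$ transposed to left-normed Lie bracketing. By Ree's theorem, the orthogonal of the Lie polynomials is spanned by the shuffles of pairs of nonempty words~\cite[Theorem~3.1]{Re}. These shuffles thus span the kernel of this endomorphism. Modulo $I_L^2$, each of them equals a combination of shorter words.

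It follows that $\delta_m$ embeds $Q_m/Q_{m-1}$ in $Q^{\ot m}\cap B_L^{\ot m}$. This intersection is $Q_1^{\ot m}$, because $Q/Q_1$ is flat. A submodule of a projective module over a Dedekind domain is projective. Hence every $Q_m/Q_{m-1}$ is projective, and $Q$ is isomorphic to the direct sum of these quotients and $Q_1$.
\end{proof}

\subsection{Merging curves}

\begin{prop}\label{pp:curve}
The algebra $H$ has a separating curve.
\end{prop}

\begin{proof}
By Proposition~\ref{pp:proj}, $Q$ is a direct summand of a free module of countable rank. The coordinates give linear forms $\xi_1,\xi_2,\dots$ on $Q$ that are jointly injective on every $Q_K$. Take $\theta$ from Lemma~\ref{lem:flat} with $R=\bfk$, and compose it with the substitution $y\mapsto\xi_j(y)x$ for $y\in Q$. This gives a curve $\gamma_j$ whose coefficient of $x$ is $\xi_j$.

Let $\gamma_{j,q}(b)$ be the coefficient of $x^q$ in $\gamma_j[b]$, where $q$ is $1$ or a prime power. These linear forms on $B$ are jointly injective on every $B_K$. Indeed, for $b\ne0$ write $[b]=[c]^{*q}$ as in Lemma~\ref{lem:fiber}(c). Then $\gamma_{j,q}(b)=\xi_j[c]^q$, which is nonzero for some $j$.

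List all pairs $(j,q)$ as $(j_\nu,q_\nu)$, $\nu\ge1$. Choose pairwise coprime integers $m_\nu$, each a product of two distinct primes, with $m_{\nu+1}>m_\nu q_\nu$. Let $\gamma'_\nu$ be $\gamma_{j_\nu}$ with $x$ replaced by $x^{m_\nu}$. Since $\gamma'_\nu\equiv\vep\pmod{x^{m_\nu}}$, the product
$$\gamma=\gamma'_1\star\gamma'_2\star\cdots$$
converges to a curve. As $[b]$ is primitive, $\gamma[b]=\sum_\nu\gamma'_\nu[b]$. For $\mu\neq\nu$ the integer $m_\mu$ does not divide $m_\nu q_\nu$, since it is prime to $m_\nu$ and has two prime factors. So the coefficient of $x^{m_\nu q_\nu}$ in $\gamma[b]$ is $\gamma_{j_\nu,q_\nu}(b)$. Hence $\gamma$ is separating.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and limits of the criterion}\label{sec:cons}

We first make the Frobenius conditions explicit for two classes of algebras. We then compare power series with polynomials, show that a hypothesis on the base ring is needed, and turn to Rota-Baxter algebras.

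\subsection{Monoids and finitely generated algebras}

Let $S$ be a commutative monoid, written additively. Its monoid algebra $\bfk S$ has a basis $z^s$, $s\in S$, and the augmentation $z^s\mapsto1$. The algebra $\QS(\bfk S)$ has as a basis the vectors with entries in $S$. The case $S=\NN$ is that of weak compositions.

\begin{coro}\label{co:monoid}
Let $\bfk$ be any ring, $\Pi$ the set of primes that are not invertible in $\bfk$, and $S$ a countable commutative monoid. Then $\QS(\bfk S)$ has a power series realization, or equivalently one in $\cRen$, if and only if
\begin{enumerate}[(a)]
\item multiplication by each $p\in\Pi$ is injective on $S$, and
\item each nonzero $s\in S$ lies in $p^rS$ for only finitely many pairs $(p,r)$ with $p\in\Pi$ and $r\ge1$.
\end{enumerate}
In particular, every submonoid of $\ZZ^m$ has such a realization over every ring.
\end{coro}

\begin{proof}
We are in case (II). In characteristic $p$ we have $(\sum c_sz^s)^p=\sum c_s^pz^{ps}$, so (F1) is equivalent to (a). The elements $z^s-1$ with $s\ne0$ form a basis of $B$. For a power $q$ of $p$, the $q$-th powers in $B_K$ form the span of those with $s\in qS$. So (F2) is equivalent to (b).
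\end{proof}

\begin{coro}\label{co:fg}
In Theorem~\ref{thm:main}, suppose that $A$ in case (I), or $A_0$ in case (II), is finitely generated. Then $\QS(A)$ has a power series realization if and only if $A$ is a projective module and $\mathrm{Spec}\,A_K$ is reduced and connected for every geometric point $K$ of positive characteristic.
\end{coro}

\begin{proof}
An idempotent of $B_K$ is a $q$-th power for every $q$. So (F2) implies connectedness.

Conversely, write $A=\bfk[z_1,\dots,z_m]/(f_1,\dots,f_r)$ with $\deg f_i\le e$ and $e\ge1$. Let $V$ be a finitely generated summand of $B$, with generators represented by polynomials of degree at most $e'$. Suppose that $0\ne v=c^q\in V_K$. The function $c$ is nonzero and vanishes at the point $\eta$. As $\mathrm{Spec}\,A_K$ is reduced and connected, $c$ is nonconstant on some irreducible component $Z$.

On the normalization of the closure of $Z$ in projective $m$-space, $c$ has a pole along a prime divisor $E$ lying over the hyperplane at infinity. The multiplicity of $E$ in the pullback of this hyperplane is at most $\deg Z$, and $\deg Z\le e^r$ by B\'ezout's inequality~\cite[Example~12.3.1]{Fu}. So each $z_i$ has a pole of order at most $e^r$ along $E$, and $v$ has one of order at most $e'e^r$. Hence $q\le e'e^r$, and this bound does not depend on $K$.
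\end{proof}

For example, $\QS(\ZZ[a,b]/(ab))$ has a realization, although the ring $\ZZ[a,b]/(ab)$ has zero divisors. The algebra $\QS(\ZZ[a,b]/(a^2+b^2))$ has none, because the fiber at $2$ is not reduced.

\subsection{Limits of the criterion}

Power series cannot be replaced by polynomials in Theorem~\ref{thm:main}.

\begin{exam}\label{ex:nonpoly}
(a) Let $\bfk=\FF_p(s)$ and $A=\bfk[a,b]/(b^p-a-sa^p)$, a form of the affine line~\cite{Ru}. Its geometric fibers are lines, so Corollary~\ref{co:fg} gives a realization. Under any realization, the images $u,v$ of $[a],[b]$ satisfy $v^p-su^p=u$. Suppose that they are polynomials in $Y$, and evaluate $N$ at a nonnegative integer. Since $s$ is not a $p$-th power, the left side has degree $p\max(\deg u,\deg v)$. So $u$ is constant in $Y$ for every value of $N$, contrary to the injectivity of $\lambda$.

(b) Let $\bfk=\ZZ$, and let $A$ be the union of the rings $\ZZ[a_n]$, $n\ge1$, where $a_n=a_{n+1}+a_{n+1}^2$ and $\eta(a_n)=0$. Its additive group is free. Setting $a_1=x$ embeds each $A_K$ in $K[[x]]$, with every $a_n$ of order one. So (F1) and (F2) hold and a realization exists. Modulo $2$, a realization by polynomials would give $\deg\lambda(a_1)=2^{n-1}\deg\lambda(a_n)\ge2^{n-1}$ for all $n$, by~\eqref{eq:frob}. This is impossible.
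\end{exam}

Next we show that Dedekind domains of positive characteristic cannot be added to case (I).

\begin{prop}\label{pp:counter}
Over $\bfk=\overline{\FF}_p[s]$ there is an augmented algebra $A$, free of countable rank, that satisfies the Frobenius conditions although $\QS(A)$ has no power series realization.
\end{prop}

\begin{proof}
Let $\tau$ run over the finite sequences of distinct elements of $\overline{\FF}_p$. For $a$ not occurring in $\tau$, write $\tau a$ for the extended sequence. Let $A$ have generators $c_\tau$ for all $\tau$ and $d_\tau$ for nonempty $\tau$, all in the kernel of $\eta$, and relations
$$c_\tau=c_{\tau a}^p+(s-a)d_{\tau a}.$$
It arises from the polynomial ring in $c_\emptyset$ and the $d_\tau$ by successively adjoining $p$-th roots. So it is a free $\bfk$-module of countable rank.

Consider a geometric point with $s\mapsto\sigma$. The relations with $a\ne\sigma$ eliminate the $d_{\tau a}$. If $\sigma\in\overline{\FF}_p$, the other relations eliminate $c_\tau=c_{\tau\sigma}^p$ for those $\tau$ that do not contain $\sigma$. Thus $A_K$ is a polynomial ring in the remaining generators, and each original generator has degree at most $p^2$ in them. This gives (F1) and (F2).

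Suppose that a realization exists. Let $m\ge1$ be the least degree of a monomial occurring in some $\lambda(c_\tau)$. By~\eqref{eq:frob},
$$\lambda(c_\tau)=\lambda(c_{\tau a})^p+(s-a)\lambda(d_{\tau a}),$$
and the first summand has no term of degree $m$. So every coefficient of degree $m$ in $\lambda(c_\tau)$ is divisible by $s-a$ for infinitely many $a$, and is therefore zero. This holds for all $\tau$, contradicting the choice of $m$.
\end{proof}

\subsection{Free Rota-Baxter algebras}

By Guo and Keigher~\cite{GK}, the free commutative Rota-Baxter algebra of weight $1$ on $A$ is $A\ot\QS(A)$, with the operator $a\ot w\mapsto1\ot[a]w$. Tensoring the realization of Theorem~\ref{thm:main} with the flat module $A$ gives the following extension of the realization in~\cite{GYZ}.

\begin{coro}
If the equivalent conditions of Theorem~\ref{thm:main} hold, then the free commutative Rota-Baxter algebra of weight $1$ on $A$ embeds, as an algebra, in $A\ot\cRen$. In particular, over any ring, the free commutative Rota-Baxter algebra of weight $1$ on $m$ generators is a subalgebra of $\Int_\bfk[[X]][z_1,\dots,z_m]$.
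\end{coro}

Unlike the construction in~\cite{GGP}, this uses ordinary exponents and a single sequence $X$, whatever the number of generators.

\begin{thebibliography}{EMSZ}

\bibitem[ABS]{ABS} M.~Aguiar, N.~Bergeron and F.~Sottile, Combinatorial Hopf algebras and generalized Dehn-Sommerville relations, \emph{Compos. Math.} {\bf 142} (2006), 1--30.

\bibitem[BR]{BR} A.~Baker and B.~Richter, Quasisymmetric functions from a topological point of view, arXiv:math/0605743.

\bibitem[CK]{CK} A.~Connes and D.~Kreimer, Renormalization in quantum field theory and the Riemann-Hilbert problem~I, \emph{Comm. Math. Phys.} {\bf 210} (2000), 249--273.

\bibitem[EMSZ]{EMSZ} K.~Ebrahimi-Fard, D.~Manchon, J.~Singer and J.~Zhao, Renormalisation group for multiple zeta values, \emph{Commun. Number Theory Phys.} {\bf 12} (2018), 75--96.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

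\bibitem[GGP]{GGP} X.~Gao, L.~Guo and X.-S.~Peng, Multi-quasisymmetric functions with semigroup exponents, Hopf algebras and Rota-Baxter algebras, arXiv:2406.14800.

\bibitem[GK]{GK} L.~Guo and W.~Keigher, Baxter algebras and shuffle products, \emph{Adv. Math.} {\bf 150} (2000), 117--149.

\bibitem[GTY]{GTY} L.~Guo, J.-Y.~Thibon and H.~Yu, Weak composition quasi-symmetric functions, Rota-Baxter algebras and Hopf algebras, arXiv:1702.08011.

\bibitem[GX]{GX} L.~Guo and B.~Xie, Structure theorems of mixable shuffle algebras and free commutative Rota-Baxter algebras, arXiv:0807.2267.

\bibitem[GYZ]{GYZ} L.~Guo, H.~Yu and B.~Zhang, Renormalization of quasisymmetric functions, arXiv:2012.11872.

\bibitem[Ha]{Ha} M.~Hazewinkel, The algebra of quasi-symmetric functions is free over the integers, \emph{Adv. Math.} {\bf 164} (2001), 283--300.

\bibitem[Ho]{Ho} M.~E.~Hoffman, Quasi-shuffle products, \emph{J. Algebraic Combin.} {\bf 11} (2000), 49--68.

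\bibitem[Ku]{Ku} N.~J.~Kuhn, Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$, arXiv:1907.04411.

\bibitem[MP]{MP} D.~Manchon and S.~Paycha, Nested sums of symbols and renormalised multiple zeta functions, arXiv:math/0702135.

\bibitem[NR]{NR} K.~Newman and D.~E.~Radford, The cofree irreducible Hopf algebra on an algebra, \emph{Amer. J. Math.} {\bf 101} (1979), 1025--1045.

\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[Ro]{Ro} G.-C.~Rota, Baxter algebras and combinatorial identities~I, \emph{Bull. Amer. Math. Soc.} {\bf 75} (1969), 325--329.

\bibitem[Ru]{Ru} P.~Russell, Forms of the affine line and its additive group, \emph{Pacific J. Math.} {\bf 32} (1970), 527--539.

\bibitem[Wa]{Wa} W.~C.~Waterhouse, \emph{Introduction to Affine Group Schemes}, Springer, 1979.

\bibitem[YGZ]{YGZ} H.~Yu, L.~Guo and J.~Zhao, Rota-Baxter algebras and left weak composition quasi-symmetric functions, arXiv:1601.06030.

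\end{thebibliography}

\end{document}
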